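# A short proof of strong ill-posedness for the logarithmically regularized 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that the 2D Euler equations, with the velocity regularized by a logarithm to the power $\gamma\le 1/2$, are strongly ill-posed for vorticity in $H^1$. We give a short proof that covers compactly and non-compactly supported perturbations at once and removes the symmetry hypothesis from the compact case. A single Grönwall estimate in a weighted $L^1$ norm yields norm inflation uniformly in the surrounding vorticity. The local examples can therefore be added together, with no patching argument.

## 1. Introduction

On $\mathbb R^2$ consider

$$
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}T_\gamma\omega,\qquad \omega|_{t=0}=\omega_0, \tag{LE}
$$

where $T_\gamma=\log^{-\gamma}(e-\Delta)$ or $T_\gamma=\log^{-\gamma}(e+|\nabla|)$. The case $\gamma=0$ is the Euler equation.

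### Known results

For $\gamma>1/2$, Chae and Wu [4] proved local well-posedness in $H^1\cap\dot H^{-1}$. The solutions are global, by Dong and Li [6] for $\gamma\ge3/2$ and by Radke [15] for all $\gamma>1/2$.

Bourgain and Li [3] proved strong ill-posedness for $\gamma=0$. Kwon [12] proved it for $0<\gamma\le1/2$: every $a\in C_c^\infty$ has an arbitrarily small smooth perturbation whose solution leaves $H^1$ instantaneously. If $a$ is odd in $x_2$, the perturbation can instead be taken continuous and compactly supported.

For the unregularized Euler equations, simpler proofs were found by Elgindi and Jeong [7] and, in the axisymmetric setting, by Jeong and Kim [9]. These treat particular data with odd symmetry, rather than perturbations of arbitrary data. I know of no proof of Kwon's theorems other than the original one.

### The result

Write

$$
\|f\|_*=\|f\|_{1}+\|f\|_{\infty}+\|\nabla f\|_{2}+\|f\|_{\dot H^{-1}},
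$$

with $\|\nabla f\|_2=\infty$ if $\nabla f\notin L^2$. A *solution* means a distributional solution of (LE) in $L^\infty(0,1;L^1\cap L^\infty)$.

**Theorem 1.** *Let $0\le\gamma\le\frac12$, $a\in C_c^\infty(\mathbb R^2)$ and $\varepsilon>0$. There is $\zeta$ with $\|\zeta\|_*<\varepsilon$ such that (LE) has a unique solution $\omega$ with $\omega_0=a+\zeta$. This solution lies in $C([0,1];L^1\cap L^\infty)$, conserves every $L^p$ norm, and satisfies*

$$
\operatorname*{ess\,sup}_{0<t<\tau}\|\nabla\omega(t)\|_2=\infty\qquad\text{for every }\tau\in(0,1].
$$

*More precisely, there are disjoint discs $O_j$ and closed intervals $I_j\subset(0,1/j)$ of positive length such that, for $t\in I_j$, the function $\omega(t)$ is smooth on $O_j$ and $\|\nabla\omega(t)\|_{L^2(O_j)}>j$.*

*In addition, either one of the following can be arranged.*

- **(A)** *$\zeta\in C^\infty(\mathbb R^2)$, the solution is classical, and $\omega(t)\in C^\infty(\mathbb R^2)$ for all $t\in[0,1]$.*
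- **(B)** *$\zeta\in C_c(\mathbb R^2)$ is smooth away from one point, and $\omega\in C([0,1];C_c(\mathbb R^2))$.*

Parts (A) and (B) contain the two main theorems of [12]. Part (B) needs no symmetry of $a$.

### What is new

The proof in [12] follows the scheme of [3]. It obtains large Lagrangian deformation from odd symmetry and pointwise lower bounds on a kernel. It converts this into norm inflation by a high-frequency perturbation. It then glues infinitely many local solutions by induction, with different arguments in the two cases.

We replace these steps by one statement. Let $Y$ be the space of integrable continuous functions that tend to zero at infinity, with norm $\|f\|_Y=\|f\|_1+\|f\|_\infty$. Let $B_R=B(0,R)$.

**Proposition 2 (inflation in every background).** *Let $0\le\gamma\le\frac12$, $M,N\ge1$ and $R,\varepsilon,\tau\in(0,1]$. There are $h\in C_c^\infty(B_R)$ with $\|h\|_*<\varepsilon$, and a closed interval $I\subset(0,\tau)$ of positive length, with the following property. For every $\omega_0\in Y$ such that*

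$$
\|\omega_0\|_Y\le M\qquad\text{and}\qquad\omega_0=h\ \text{ on }B_R,
$$

*and every $t\in I$, the solution $\omega(t)$ is smooth on $B_{R/2}$ and $\|\nabla\omega(t)\|_{L^2(B_{R/2})}>N$.*

Since $h$ does not depend on the vorticity outside $B_R$, Theorem 1 follows by placing such functions in disjoint discs.

The function $h$ consists of a smoothed cross $\operatorname{sgn}(x_1x_2)$, spread over many scales, and a small bump near its centre. The cross is small in $H^1$ but generates a large hyperbolic strain $n(x_1,-x_2)$. It is also almost invariant under that strain.

The new step, Lemma 6, turns this observation into a stability estimate in a weighted $L^1$ norm. The norm controls the strain, and the distant vorticity enters only as a bounded initial error. The argument uses no symmetry or sign of the solution, no bound on its derivatives, and no comparison between two solutions.

**Borrowed ideas.** The cross is due to Bahouri and Chemin [1]. Smoothed versions have been used within the odd symmetry class, for example in [10]. Lemma 4 adapts an expansion of Elgindi and Jeong [8, Lemma 5.1], which is related to the key lemma of Kiselev and Šverák [11]. Using one part of the data to stretch another comes from [3], and the final slicing argument is like the one in [7]. Kwon [12] also writes $T_\gamma$ as an average of heat operators.

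Throughout, $0\le\gamma\le\frac12$, and $C,C_0,C_1,C_2$ denote absolute constants. We use polar coordinates $(r,\theta)$ and set $H=\operatorname{diag}(1,-1)$.

## 2. The velocity

### The kernel

We have $T_\gamma=F(-\Delta)$, where $F(\mu)=\log^{-\gamma}(e+\mu^\kappa)$ and $\kappa\in\{1,\frac12\}$. We use three classical facts [16, Chapters 1 and 3]:

- a composition of Bernstein functions is a Bernstein function;
- a completely monotone function of a positive Bernstein function is completely monotone;
- a completely monotone function is the Laplace transform of a positive measure.

Now $\mu^\kappa$ and $\log(e+\mu)$ are Bernstein functions, $\mu^{-\gamma}$ is completely monotone, and $F(0)=1$. Hence $F(\mu)=\int e^{-s\mu}\,d\nu(s)$ for a probability measure $\nu$ on $[0,\infty)$. Thus $T_\gamma=\int e^{s\Delta}\,d\nu(s)$ is convolution with a probability measure.

Averaging the velocity fields of Gaussian vortices gives $u=K*\omega$, where

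$$
K(x)=k(|x|)K_0(x),\qquad K_0(x)=\frac{x^\perp}{2\pi|x|^2},\qquad k(r)=\int\big(1-e^{-r^2/(4s)}\big)\,d\nu(s).
$$

The integrand is read as $1$ at $s=0$. For $q>0$, we have $qe^{-q}\le1-e^{-q}$, and each $q^me^{-q}$ is bounded. Taking $q=r^2/(4s)$ gives

$$
0<k\le1,\qquad 0\le rk'\le2k,\qquad |\nabla^mK(x)|\le C(m)|x|^{-1-m}\quad(m\ge0). \tag{1}
$$

In particular $\int_0^\infty k'\,dr\le1$.

Also $e^{-q}+e^{-1/q}\le\frac1{1+q}+\frac1{1+1/q}=1$, so $k(r)\ge F(4/r^2)$. Therefore

$$
\int_0^1k(r)^2\,\frac{dr}r\ \ge\ \int_0^1\log^{-2\gamma}\Big(e+\frac4{r^2}\Big)\frac{dr}r=\infty. \tag{2}
$$

This is the only use of the hypothesis $\gamma\le\frac12$.

### Existence and uniqueness

By (1), Yudovich's theory applies to (LE) as it does to the Euler equation. The standard proof is included in the Appendix.

**Lemma 3.** *For $\omega_0\in Y$ there is a unique solution, and $\omega\in C([0,1];Y)$. The velocity is continuous and $|u|\le C\|\omega_0\|_Y$. Its flow $\phi_t$ consists of area-preserving homeomorphisms, $\phi_t^{\pm1}(x)$ are continuous in $(t,x)$, and $\omega(t)=\omega_0\circ\phi_t^{-1}$.*

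*If $\omega_0$ is smooth on an open set $U$, then $\omega(t)$ is smooth on $\phi_t(U)$. If $U=\mathbb R^2$, the solution is classical.*

### Expansion near a point

Define

$$
w(x)=\frac{k(|x|)}{2\pi|x|^2},\qquad \|f\|_w=\int|f|\,w\,dx,\qquad Q(x)=\begin{pmatrix}\sin2\theta&-\cos2\theta\\-\cos2\theta&-\sin2\theta\end{pmatrix},
$$

$$
A_r[f]=\int_{|y|>2r}Q(y)f(y)w(y)\,dy.
$$

Note that $w\,dx=k(r)\frac{dr}r\frac{d\theta}{2\pi}$. The orthogonality of $Q$ and (1) give, respectively,

$$
|A_r[f]|\le\|f\|_w,\qquad |x|\,|\nabla w(x)|\le2w(x). \tag{3}
$$

Here matrices carry the operator norm.

**Lemma 4.** *There is $C_0\ge1$ such that, for $f\in L^1\cap L^\infty$ and $x\neq0$,*

$$
\big|K*f(x)-K*f(0)-A_{|x|}[f]\,x\big|\le C_0\|f\|_\infty|x|.
$$

*Proof.* Write $K*f(x)-K*f(0)=\int[K(x-y)-K(-y)]f(y)\,dy$. By (1), the region $|y|\le2|x|$ contributes at most $C\|f\|_\infty|x|$.

Since $DK$ is even, for $|y|>2|x|$ we have

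$$
K(x-y)-K(-y)=DK(y)x+O(|x|^2|y|^{-3}).
$$

The remainder again contributes at most $C\|f\|_\infty|x|$.

Finally, $DK=wQ+K_0\otimes\nabla k$. The first term gives $A_{|x|}[f]x$. The second has $L^1$ norm $\int_0^\infty k'\,dr\le1$, so it contributes at most $\|f\|_\infty|x|$. ∎

## 3. An almost steady cross

**Lemma 5.** *Let $n\ge1$ and $R,\delta\in(0,1]$. There are $\rho\in(0,R/16)$ and $g\in C_c^\infty(\{\rho<|x|<R\})$ such that:*

- **(a)** *$\int g=0$ and $\|g\|_\infty+\|\nabla g\|_2\le\delta$;*
- **(b)** *$A_r[g]=\sigma(r)H$, where $0\le\sigma\le n$, and $\sigma(r)=n$ for $r\le\rho$;*
- **(c)** *$\big\||x|\nabla g\big\|_w\le C_1n$ and $\|Hx\cdot\nabla g\|_w\le C_1$.*

The second bound in (c) gains a factor $n$ over the first. This is the sense in which the cross is almost steady.

*Proof.* We take $g=b(r)\Theta(\theta)$ with

$$
\Theta(\theta)=\tanh(n\sin2\theta).
$$

Put $c_n=\frac1{2\pi}\int_0^{2\pi}\Theta\sin2\theta\,d\theta$. This increases with $n$, so $c_n\ge c_1>0$. Substituting $q=n\sin2\theta$ on the four arcs of the circle where $\sin2\theta$ is monotone gives

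$$
\int_0^{2\pi}|\Theta'|\,d\theta\le8,\qquad \int_0^{2\pi}|\Theta'\sin2\theta|\,d\theta\le\frac4n\int_{\mathbb R}\frac{|q|\,dq}{\cosh^2q}\le\frac Cn. \tag{4}
$$

For $\rho<R/16$, choose a smooth cutoff $0\le\chi\le1$, supported in $[2\rho,R/2]$ and equal to $1$ on $[4\rho,R/4]$, with $|r\chi'|\le C$. Set

$$
J=\int_0^\infty k^2\chi\,\frac{dr}r,\qquad \beta=\frac n{c_nJ},\qquad b=\beta k\chi.
$$

By (2), $\beta\to0$ as $\rho\to0$ with $n$ and $R$ fixed. We may therefore assume $\beta\le1$. The definitions and (1) give

$$
\int bk\,\frac{dr}r=\frac n{c_n},\qquad \int b^2\,\frac{dr}r\le\frac{\beta n}{c_n},\qquad \sup|rb'|+\int|b'|\,dr\le C\beta. \tag{5}
$$

(a) The mean vanishes because $\Theta$ is odd. We have $\|g\|_\infty\le\beta$. Since $|\Theta'|\le2n$,

$$
\|\nabla g\|_2^2\le C\int r|b'|^2\,dr+Cn^2\int b^2\,\frac{dr}r\le C\beta^2+Cn^3\beta.
$$

So (a) holds once $\rho$ is small enough.

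(b) By oddness, $\int_0^{2\pi}\Theta\cos2\theta\,d\theta=0$. Hence $A_r[g]=\sigma(r)H$ with $\sigma(r)=c_n\int_{2r}^\infty b(s)k(s)\frac{ds}s$. Now use (5).

(c) We have

$$
|x||\nabla g|\le r|b'|+b|\Theta'|,\qquad Hx\cdot\nabla g=rb'\,\Theta\cos2\theta-b\,\Theta'\sin2\theta.
$$

Integrate the absolute values against $k\frac{dr}r\frac{d\theta}{2\pi}$. By (4) and (5), the results are at most $C\beta+Cn$ and $C\beta+C$, respectively. ∎

## 4. The strain persists

Given a solution, we follow the particle $X(t)=\phi_t(0)$ and set

$$
\Omega(t,x)=\omega(t,x+X(t)),\qquad v(t,x)=u(t,x+X(t))-u(t,X(t)),\qquad z_t(y)=\phi_t(y)-X(t).
$$

Then $z_t$ is the area-preserving flow of $v$. It fixes the origin, and

$$
\Omega(t,z_t(y))=\omega_0(y),\qquad v(t,x)=K*\Omega(t,x)-K*\Omega(t,0).
$$

**Lemma 6.** *Let $n,g,\sigma$ be as in Lemma 5, and let $C_2=2C_1+4$. Suppose that $\omega_0\in Y$ vanishes near the origin and that $\|\omega_0\|_\infty\le M$, where $M\ge1$. If $t_*\in(0,1]$ and $\Lambda$ satisfy*

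$$
\big(C_0M+\|\omega_0-g\|_w\big)\,e^{C_2nt_*}\le\Lambda<n,
$$

*then*

$$
|v(t,x)-\sigma(|x|)Hx|\le\Lambda|x|\qquad\text{for all }x\in\mathbb R^2,\ 0\le t\le t_*.
$$

*Proof.* Let

$$
E(t)=C_0M+\|\Omega(t)-g\|_w\ \ge1.
$$

By continuity of the flow and its inverse, $g$ and all the $\Omega(t)$, $0\le t\le1$, vanish on a common neighbourhood of the origin. Outside it $w$ is bounded. Since $\Omega\in C([0,1];L^1)$, the function $E$ is finite and continuous.

Apply Lemma 4 to $\Omega(t)$, and write $A_r[\Omega]=\sigma(r)H+A_r[\Omega-g]$. With (3), this gives

$$
|v(t,x)-\sigma(|x|)Hx|\le E(t)|x|. \tag{6}
$$

It remains to bound $E$. Since $z_t$ preserves area,

$$
\|\Omega(t)-g\|_w=\int|\omega_0(y)-g(z_t(y))|\,w(z_t(y))\,dy.
$$

For $y\ne0$ the integrand is Lipschitz in $t$. Its derivative is at most $|v\cdot\nabla g|\,w+|\Omega-g|\,|v|\,|\nabla w|$, evaluated at $(t,z_t(y))$. Integrating in time and in $y$, and changing variables back, we obtain

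$$
E(t)\le E(0)+\int_0^t\Big(\|v\cdot\nabla g\|_w+\int|\Omega-g|\,|v|\,|\nabla w|\,dx\Big)dt'.
$$

By (6) and Lemma 5(c),

$$
\|v\cdot\nabla g\|_w\le n\|Hx\cdot\nabla g\|_w+E\,\big\||x|\nabla g\big\|_w\le2C_1nE.
$$

By (6), $|v|\le(n+E)|x|$. Hence (3) gives

$$
\int|\Omega-g|\,|v|\,|\nabla w|\,dx\le2(n+E)E.
$$

As long as $E\le n$, we therefore have $E(t)\le E(0)+C_2n\int_0^tE$, and so $E(t)\le E(0)e^{C_2nt}$. For $t\le t_*$ this bound is at most $\Lambda<n$. By continuity, $E\le\Lambda$ on all of $[0,t_*]$, and (6) concludes the proof. ∎

## 5. Proof of Proposition 2

**The data.** Fix once and for all a radial function $\eta\in C_c^\infty(\{0<|y|<3\})$ with

$$
\int\eta=0,\qquad \eta=1\ \text{ on }\{|y|=1\},\qquad \eta=0\ \text{ on }\{|y|=2\}.
$$

We shall choose parameters $\delta\in(0,1]$, $S\ge1$ and $n\ge1$, in that order. Given these, take $g$ and $\rho$ from Lemma 5 and set

$$
\lambda=\tfrac13e^{-4S}\rho,\qquad h=g+\delta\,\eta(\cdot/\lambda),\qquad I=[S/n,\,2S/n].
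$$

The two summands of $h$ have disjoint supports in $B_R\setminus\{0\}$.

The Dirichlet integral is invariant under dilation, so $\|h\|_\infty+\|\nabla h\|_2\le C\delta$. Since $h$ has mean zero and is supported in $B_1$, we have $|\hat h(\xi)|\le|\xi|\,\|h\|_1\le C\delta|\xi|$. Using this for $|\xi|\le1$, and Plancherel's theorem for $|\xi|>1$, gives $\|h\|_{\dot H^{-1}}\le C\delta$.

Thus $\|h\|_*\le C\delta$, whatever $S$ and $n$ are. Fix $\delta$ with $C\delta<\varepsilon$, and then fix $S$ with

$$
\delta^2(e^S-1)>3N^2. \tag{7}
$$

Let $\omega_0$ be any function as in the proposition. Then $\omega_0-g$ equals $\delta\eta(\cdot/\lambda)$ on $B_R$ and equals $\omega_0$ elsewhere. Since $w\le|x|^{-2}$,

$$
\|\omega_0-g\|_w\le\int\frac{|\eta(y)|}{|y|^2}\,dy+\frac M{R^2}=:D.
$$

The number $\Lambda=(C_0M+D)e^{2C_2S}$ depends on neither $n$ nor $\omega_0$. Fix $n$ so large that

$$
n\ge6Se^{6S}\Lambda,\qquad 2S/n<\tau, \tag{8}
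$$

and that no particle moves farther than $R/4$ in time $2S/n$. The last condition can be met uniformly in $\omega_0$, because $|u|\le CM$.

This fixes $h$ and $I$ independently of $\omega_0$. By Lemma 3, $\omega(t)$ is smooth on $B_{3R/4}$ for $t\in I$.

**The flow near the centre is almost linear.** Apply Lemma 6 with $t_*=2S/n$. Let $t\le t_*$ and $|y|\le2\lambda$. Since $|v(t,x)|\le2n|x|$,

$$
|z_t(y)|\le2\lambda e^{4S}<\rho.
$$

In $B_\rho$ we have $\sigma=n$, so $|\partial_tz_t(y)-nHz_t(y)|\le\Lambda\rho$. Duhamel's formula and (8) give

$$
\big|z_t(y)-(e^{nt}y_1,\,e^{-nt}y_2)\big|\le\frac{2S}n\,e^{2S}\Lambda\rho=\frac{6Se^{6S}\Lambda}n\,\lambda\le\lambda. \tag{9}
$$

**The gradient is large.** Let $t\in I$. For $i=1,2$, let $\Gamma_i\subset B_\rho$ be the image under $z_t$ of the circle $|y|=i\lambda$. Then $\Omega(t)=\delta$ on $\Gamma_1$ and $\Omega(t)=0$ on $\Gamma_2$.

By (9), both curves lie in the strip $|x_2|\le3\lambda$. By (9) at $y=(\pm i\lambda,0)$ and connectedness, both curves meet every vertical line with $|x_1|\le(e^S-1)\lambda$.

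Each such line therefore contains a segment in $B_\rho$, of length at most $6\lambda$, across which $\Omega(t)$ changes by $\delta$. By Cauchy–Schwarz, the integral of $|\partial_2\Omega|^2$ over that segment is at least $\delta^2/(6\lambda)$. Integrating in $x_1$ and using (7),

$$
\int_{B_\rho}|\nabla\Omega(t)|^2\,dx\ \ge\ 2(e^S-1)\lambda\cdot\frac{\delta^2}{6\lambda}>N^2.
$$

Since $|X(t)|\le R/4$ and $\rho<R/16$, the disc $X(t)+B_\rho$ lies in $B_{R/2}$. Hence $\|\nabla\omega(t)\|_{L^2(B_{R/2})}>N$. ∎

## 6. Proof of Theorem 1

We may assume that $\varepsilon\le1$ and, after a translation, that $\operatorname{supp}a\subset\{x_1<0\}$. For $j\ge1$ set

$$
\text{(A)}\quad p_j=(3j,0),\ \ R_j=1;\qquad\qquad\text{(B)}\quad p_j=(2^{-j},0),\ \ R_j=2^{-j-2}.
$$

In either case the discs $B(p_j,R_j)$ are disjoint from one another and from $\operatorname{supp}a$.

Let $h_j$ and $I_j$ be given by Proposition 2 with $M=\|a\|_Y+1$ and with $(N,R,\varepsilon,\tau)$ replaced by $(j,R_j,2^{-j}\varepsilon,1/j)$. Put

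$$
\zeta=\sum_{j\ge1}h_j(\cdot-p_j).
$$

Then $\|\zeta\|_*<\varepsilon$, and $\omega_0=a+\zeta$ lies in $Y$ with $\|\omega_0\|_Y\le M$. Lemma 3 gives existence, uniqueness, continuity in time and conservation of the $L^p$ norms.

For each $j$, the translate $\omega_0(\cdot+p_j)$ equals $h_j$ on $B_{R_j}$. Let $O_j=B(p_j,R_j/2)$. By Proposition 2 and translation invariance, for all $t\in I_j$ the function $\omega(t)$ is smooth on $O_j$ and $\|\nabla\omega(t)\|_{L^2(O_j)}>j$. Since $I_j\subset(0,1/j)$ has positive length, the essential supremum over every interval $(0,\tau)$ is infinite.

In case (A) the sum is locally finite, so $\omega_0$ is smooth. By Lemma 3 the solution is classical and each $\omega(t)$ is smooth.

In case (B), $\zeta$ is continuous, compactly supported and smooth away from the origin. The velocity is bounded, so the supports of the $\omega(t)$ lie in one compact set. Thus $\omega\in C([0,1];C_c)$. ∎

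**Remark.** The same proof applies to $F(-\Delta)$ in place of $T_\gamma$, for any completely monotone $F$ with $F(0+)=1$ and $\int_1^\infty F(r^2)^2\,\frac{dr}r=\infty$. This divergence is exactly the failure of the integrability condition of Chae and Wu [4].

## Appendix. Proof of Lemma 3

This is the usual Lagrangian proof of Yudovich's theorem; compare [14, Chapter 2]. Let $\ell(d)=d\log(e+1/d)$ and $M=\|\omega_0\|_Y$. We use the following classical facts.

1. *Osgood's lemma.* A bounded measurable function $d\ge0$ with $d(t)\le L\int_0^t\ell(2d)$ vanishes identically [2, Chapter 3].
2. *Log-Lipschitz flows.* A bounded divergence-free field on $[0,1]\times\mathbb R^2$ with spatial modulus of continuity $L\ell$ has a unique flow. The flow consists of area-preserving homeomorphisms. The maps $\phi_t^{\pm1}(x)$ are uniformly $\alpha$-Hölder in $(t,x)$ at distances at most $1$, for some $\alpha\in(0,1)$. See [2, Chapter 3] and [13, Chapter 8].
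3. *Linear uniqueness.* If $u$ is bounded and divergence-free and $\nabla u\in L^\infty_tL^2_x$, then the linear transport equation has at most one solution in $L^\infty_tL^2_x$ with given initial data [5, Section II].
4. *Schauder estimate.* If $f\in C^{m,\alpha}$ is supported in a disc of radius $1$, then $\|K_0*f\|_{C^{m+1,\alpha}}\le C(m,\alpha)\|f\|_{C^{m,\alpha}}$ [13, Chapter 4].

**The basic estimate.** For an area-preserving homeomorphism $\psi$, let

$$
u^\psi(x)=\int K(x-\psi(y))\,\omega_0(y)\,dy.
$$

This field is divergence-free, and $|u^\psi|\le CM$ by (1). Moreover,

$$
|u^\psi(x)-u^{\psi'}(x')|\le CM\ell(d),\qquad d=|x-x'|+\|\psi-\psi'\|_\infty. \tag{10}
$$

Indeed, where $|x-\psi(y)|\le2d$ we have $|x'-\psi'(y)|\le3d$. By area preservation, this region contributes at most $CMd$. Elsewhere the two kernels differ by at most $Cd\,|x-\psi(y)|^{-2}$. We integrate this bound using $\|\omega_0\|_\infty$ where $|x-\psi(y)|<1$, and $\|\omega_0\|_1$ on the rest.

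**Existence.** Let $\phi^0_t=\mathrm{id}$, and let $\phi^{m+1}$ be the flow of the field $u^{\phi^m_t}$, which is continuous in $(t,x)$ by (10). The functions

$$
d_m(t)=\sup_{i,j\ge m}\|\phi^i_t-\phi^j_t\|_\infty
$$

are bounded and decrease with $m$. By (10), $d_{m+1}(t)\le CM\int_0^t\ell(2d_m)$. Their limit vanishes by Fact 1, and the same inequality makes the convergence uniform in $t$.

So the flows converge uniformly, and by (10) so do the fields. The limit field $u$ is continuous and satisfies the hypotheses of Fact 2, and the limit $\phi$ is its flow. By (10) again, $u=u^{\phi_t}$. Hence $\omega(t)=\omega_0\circ\phi_t^{-1}$ solves (LE).

The map $t\mapsto f\circ\phi_t^{-1}$ is continuous into $Y$ for $f\in C_c$. By density it is continuous for every $f\in Y$.

**Uniqueness.** The velocity of any solution $\tilde\omega$ is bounded and log-Lipschitz, by the proof of (10). Its gradient lies in $L_t^\infty L_x^2$, by Plancherel's theorem. Facts 2 and 3 give $\tilde\omega(t)=\omega_0\circ\tilde\phi_t^{-1}$, where $\tilde\phi$ is the flow of this velocity. By (10), Fact 1 applies to $d(t)=\|\phi_t-\tilde\phi_t\|_\infty$. Thus $\tilde\omega=\omega$.

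**Local smoothness.** Fix $y_0\in U$. We claim that for each $m\ge0$ there is $r_m\in(0,1]$ such that $\omega(t)$ is bounded in $C^{m,\alpha}(B(\phi_t(y_0),r_m))$, uniformly in $t$. For $m=0$ this follows from Fact 2.

Assume the claim for $m$. Split $\omega(t)=f_1+f_2$, where $f_1$ is $\omega(t)$ times a smooth cutoff supported in that disc and equal to $1$ on the concentric disc of half the radius.

The field $K*f_1=T_\gamma(K_0*f_1)$ is bounded in $C^{m+1,\alpha}$, by Fact 4 and because $T_\gamma$ is convolution with a probability measure. By (1), each derivative of $K*f_2$ is bounded on $B(\phi_t(y_0),r_m/4)$. So $u(t)$ is bounded in $C^{m+1,\alpha}$ on this last disc, uniformly in $t$.

By Fact 2, trajectories that pass close enough to $\phi_t(y_0)$ at time $t$ stay in these discs at all times. Differentiable dependence on initial conditions then bounds $\phi_t^{-1}$, and hence $\omega(t)=\omega_0\circ\phi_t^{-1}$, in $C^{m+1,\alpha}$ on a smaller disc. This proves the claim.

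Since $y_0\in U$ and $m$ are arbitrary, $\omega(t)$ is smooth on $\phi_t(U)$. If $U=\mathbb R^2$, these bounds and the continuity of $\omega$ make $\nabla\omega$ jointly continuous, by interpolation. The equation then makes $\partial_t\omega$ continuous, so the solution is classical. ∎
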